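\documentclass{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{stmaryrd}

\numberwithin{equation}{section}

\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thrm}[equation]{Theorem}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\val}{v}
\newcommand{\Fil}{\mathrm{Fil}}

\title{Filtrations and pseudovaluations on the de Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muñoz-{}-Bertrand has shown that certain functions $\zeta_{\varepsilon}$ on the de Rham-Witt complex of a polynomial ring in $n$ variables, over any commutative ring of characteristic $p$, are pseudovaluations. We give a short proof, which needs neither a formula for products of basic elements nor a case analysis of these products. It consists in expressing $\zeta_{\varepsilon}$ through three standard filtrations of the complex. It also shows that the constant $2n$ in the definition of $\zeta_{\varepsilon}$ can be lowered to $n+1$, which is optimal.
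\end{abstract}

\maketitle

\section*{Introduction}

The overconvergent de Rham-Witt complex of Davis, Langer and Zink \cite{DLZ11} is cut out of the de Rham-Witt complex by a growth condition. For a polynomial ring $k[\underline{X}]$ in $n$ variables, the condition bears on the coefficients of a differential when it is expanded in the basic elements of Langer and Zink \cite{LZ}.

To compute with overconvergent differentials, one wants to measure this growth in a way that is compatible with products. Following \cite{DLZ12}, a function $v$ from a ring $R$ to $\mathbb{R}\cup\{+\infty,-\infty\}$ is called a \textbf{pseudovaluation} if for all $r,s\in R$:
\begin{gather*}
v(0)=+\infty\text{,}\qquad v(1)=0\text{,}\qquad v(-r)=v(r)\text{,}\\
v(r+s)\geqslant\min\{v(r),v(s)\}\text{,}\\
v(rs)\geqslant v(r)+v(s)\quad\text{if }v(r)\neq-\infty\text{ and }v(s)\neq-\infty\text{.}
\end{gather*}

The Gauss norms of \cite{DLZ11} fail the last axiom in positive degree. Muñoz-{}-Bertrand replaced them with functions $\zeta_{\varepsilon}$ which define the same overconvergent complex, and proved that these are pseudovaluations for every commutative ring $k$ of characteristic $p$ \cite{MB}. His proof first expands the product of two basic elements, through eight statements involving an auxiliary family of differentials. It then splits the complex into three summands, and goes through the possible positions of the factors and of the product in eleven propositions. The theorem is used in \cite{MBlocal} and \cite{MBiso}, and we know of no other proof of it.

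In this paper we prove the theorem, in the same generality, without either of these two steps. The starting point is that for a basic element $x$ of degree $i$ and weight $a$:
\begin{equation*}
\zeta_{\varepsilon}(x)=(2n-i-1)\alpha(x)+\beta(x)+i\varphi(x)-\varepsilon\lvert a\rvert\text{,}
\end{equation*}
where, once $p$-th roots have been adjoined to $k$, the integers $\alpha(x)$, $\beta(x)$ and $\varphi(x)$ are the orders of $x$ for the $p$-adic, the $V$-adic and the canonical filtration. The behaviour of these filtrations under products is formal. It gives four inequalities, and the product rule for $\zeta_{\varepsilon}$ is a linear combination of them with nonnegative coefficients.

The tools are classical. The multiplicativity of the $V$-adic filtration is what Davis, Langer and Zink use in degree zero \cite[Section 2]{DLZ12}. The grading by weights goes back to Deligne's description of the complex by integral forms \cite[I.2]{Illusie}, and we detect it by the usual device of rescaling the variables. Estimates close to those of proposition \ref{four} are deduced from explicit formulae at the end of \cite[Section 2]{MB}. Our contribution is the above decomposition of $\zeta_{\varepsilon}$, and the argument by filtrations which it allows. No result of \cite{MB} is used, and we do not recover its product formulae over general $\mathbb{Z}_{(p)}$-algebras.

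The first section recalls the two results of \cite{LZ} that we need, both of which only concern the additive structure of the complex. The second one proves the four inequalities. In the last one we deduce the theorem with the optimal constant, as well as the sharper estimates which \cite{MB} obtains for some products.

\section{Basic elements of the de Rham-Witt complex}

Throughout, $p$ is a prime number, $k$ is a commutative ring of characteristic $p$, and $k[\underline{X}]\coloneqq k[X_{1},\ldots,X_{n}]$ with $n\in\mathbb{N}$. We write $W\Omega$ for the de Rham-Witt complex $W\Omega_{k[\underline{X}]/k}=\varprojlim_{m}W_{m}\Omega_{k[\underline{X}]/k}$ of \cite{LZ}. It is a graded commutative $W(k)$-algebra with a $W(k)$-linear differential $d$. Its topology is given by the \textbf{canonical filtration}, which consists of the two-sided ideals:
\begin{equation*}
\Fil^{m}\coloneqq\ker\left(W\Omega\to W_{m}\Omega_{k[\underline{X}]/k}\right)\text{.}
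\end{equation*}

It carries a ring endomorphism $F$ and an additive endomorphism $V$, both continuous, and all this structure is functorial in the algebra and in the base ring. We have $F([r])=[r^{p}]$ on Teichmüller representatives, and for $x,y\in W\Omega$:
\begin{gather}
V(x)y=V(xF(y))\text{,}\qquad xV(y)=V(F(x)y)\text{,}\label{projection}\\
F(V(x))=px=V(F(x))\text{.}\label{fv}
\end{gather}
The last equality comes from \eqref{projection}, as $V(1)=p$ in characteristic $p$.

We keep the notation of \cite{MB,MBlocal}. A \textbf{weight} is a tuple $a\in\mathbb{N}[1/p]^{n}$. With $\val_{p}$ the $p$-adic valuation, put:
\begin{equation*}
\lvert a\rvert\coloneqq\sum_{i}a_{i}\text{,}\qquad\val_{p}(a)\coloneqq\min_{i}\val_{p}(a_{i})\text{,}\qquad u(a)\coloneqq\max\{0,-\val_{p}(a)\}\text{.}
\end{equation*}
For $J\subset\llbracket1,n\rrbracket$, the weight $a|_{J}$ agrees with $a$ on $J$ and is zero elsewhere.

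Order the set $\Supp(a)\coloneqq\{i\mid a_{i}\neq0\}$ by increasing $\val_{p}(a_{i})$, ties being broken by increasing $i$. Let $\mathcal{P}$ be the set of pairs $(a,I)$ with $a$ a weight and $I\subset\Supp(a)$. Cutting $\Supp(a)$ just before each element of $I$ divides it into consecutive intervals $I_{0},I_{1},\ldots,I_{\#I}$, of which only $I_{0}$ may be empty. These intervals are the same for $(a,I)$ and for $(a/p,I)$. For $a\neq0$, let:
\begin{equation*}
g(a)\coloneqq F^{u(a)+\val_{p}(a)}dV^{u(a)}\left(\left[\underline{X}^{p^{-\val_{p}(a)}a}\right]\right)\text{.}
\end{equation*}

The \textbf{basic element} with index $(a,I)\in\mathcal{P}$ and coefficient $\eta\in W(k)$ is:
\begin{equation}\label{basic}
e(\eta,a,I)\coloneqq\begin{cases}V^{u}\left(\eta\left[\underline{X}^{p^{u}a|_{I_{0}}}\right]\right)\prod_{l=1}^{\#I}g(a|_{I_{l}})&\text{if }I_{0}\neq\emptyset\text{ or }u=0\text{,}\\dV^{u}\left(\eta\left[\underline{X}^{p^{u}a|_{I_{1}}}\right]\right)\prod_{l=2}^{\#I}g(a|_{I_{l}})&\text{otherwise,}\end{cases}
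\end{equation}
where $u=u(a)$. We say that it has weight $a$. Its degree is $\#I$, so it is at most $n$. It is additive in $\eta$, and \eqref{projection} gives:
\begin{equation}\label{scalar}
\forall\xi\in W(k),\ \xi e(\eta,a,I)=e\left(F^{u(a)}(\xi)\eta,a,I\right)\text{.}
\end{equation}

Finally, we let $\val_{V}(\eta)\coloneqq\sup\{m\in\mathbb{N}\mid\eta\in V^{m}(W(k))\}$.

\begin{prop}\label{vaction}
The map $V$ acts on basic elements by:
\begin{equation*}
V(e(\eta,a,I))=\begin{cases}e(V(\eta),a/p,I)&\text{if }\val_{p}(a)>0\text{,}\\e(p\eta,a/p,I)&\text{if }\val_{p}(a)\leqslant0\text{ and }I_{0}=\emptyset\text{,}\\e(\eta,a/p,I)&\text{if }\val_{p}(a)\leqslant0\text{ and }I_{0}\neq\emptyset\text{.}\end{cases}
\end{equation*}
\end{prop}

\begin{proof}
This is part of \cite[Proposition 2.5]{LZ}.
\end{proof}

\begin{thrm}\label{structure}
Every $x\in W\Omega$ is in a unique way the sum of a convergent series:
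\begin{equation*}
x=\sum_{(a,I)\in\mathcal{P}}e(\eta_{a,I},a,I)\text{,}\qquad\eta_{a,I}\in W(k)\text{.}
\end{equation*}
It lies in $\Fil^{m}$ if and only if $\val_{V}(\eta_{a,I})+u(a)\geqslant m$ for all $(a,I)\in\mathcal{P}$.
\end{thrm}

\begin{proof}
This is \cite[Theorem 2.8]{LZ}, together with its version for the truncated complexes \cite[Proposition 2.17]{LZ}.
\end{proof}

The nonzero summands of this series will be called the \textbf{terms} of $x$.

If $k\subset K$ is an extension of rings, the continuous ring morphism $W\Omega\to W\Omega_{K[\underline{X}]/K}$ sends $e(\eta,a,I)$ to the basic element with the same index and coefficient. By uniqueness, it preserves the expansion of every element. Moreover, the inclusion $W(k)\subset W(K)$ preserves $\val_{V}$. We may therefore enlarge $k$ when studying the terms of a product.

\section{Filtrations}

We first check that weights add up under multiplication.

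\begin{lemm}\label{weights}
If $x$ and $y$ are basic elements of weights $a$ and $b$, then every term of $xy$ has weight $a+b$.
\end{lemm}

\begin{proof}
Let $K\coloneqq k[T_{1}^{1/p^{\infty}},\ldots,T_{n}^{1/p^{\infty}}]$, and let $\sigma$ be the endomorphism of $W\Omega_{K[\underline{X}]/K}$ induced by the morphism of $K$-algebras $X_{i}\mapsto T_{i}X_{i}$. For a weight $c$, let $H_{c}$ be the set of all $\omega$ such that $\sigma(\omega)=[\underline{T}^{c}]\omega$. We have $W(K)\subset H_{0}$, and $[\underline{X}^{c}]\in H_{c}$ if $c\in\mathbb{N}^{n}$. As $\sigma$ commutes with products, $d$, $F$ and $V$, the linearity of $d$ and \eqref{projection} give:
\begin{equation*}
H_{c}H_{c'}\subset H_{c+c'}\text{,}\qquad d(H_{c})\subset H_{c}\text{,}\qquad F(H_{c})\subset H_{pc}\text{,}\qquad V(H_{c})\subset H_{c/p}\text{.}
\end{equation*}

By \eqref{basic}, each basic element of weight $c$ thus lies in $H_{c}$, and so $xy\in H_{a+b}$. Let $e(\theta,c,L)$ be a term of $xy$, so that $\theta\in W(k)$. Using \eqref{scalar} to compare the coefficients of index $(c,L)$ in $\sigma(xy)=[\underline{T}^{a+b}]xy$, we find:
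\begin{equation*}
\left[\underline{T}^{p^{u(c)}c}\right]\theta=\left[\underline{T}^{p^{u(c)}(a+b)}\right]\theta\text{.}
\end{equation*}
Some Witt component $\theta_{m}\in k$ is nonzero, and it satisfies $\underline{T}^{p^{m+u(c)}c}\theta_{m}=\underline{T}^{p^{m+u(c)}(a+b)}\theta_{m}$. Since the monomials form a $k$-basis of $K$, we get $c=a+b$.
\end{proof}

To a nonzero basic element $x=e(\eta,a,I)$ we attach three integers:
\begin{equation*}
\alpha(x)\coloneqq\val_{V}(\eta)\text{,}\qquad\varphi(x)\coloneqq\val_{V}(\eta)+u(a)\text{,}\qquad\beta(x)\coloneqq\begin{cases}\alpha(x)&\text{if }I_{0}=\emptyset\text{,}\\\varphi(x)&\text{if }I_{0}\neq\emptyset\text{.}\end{cases}
\end{equation*}
We give them the value $+\infty$ at $0$. The next two lemmas relate them to filtrations.

\begin{lemm}\label{terms}
Let $z$ be a term of $\omega\in W\Omega$, and let $r,s\in\mathbb{N}$. Then:
\begin{align*}
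\omega\in p^{r}W\Omega&\implies\alpha(z)\geqslant r\text{,}\\
\omega\in V^{r}(W\Omega)&\implies\beta(z)\geqslant r\text{,}\\
\omega\in p^{r}\Fil^{s}&\implies\varphi(z)\geqslant r+s\text{.}
\end{align*}
\end{lemm}

\begin{proof}
Multiplication by $p$ and the map $V$ are additive and continuous, and they send basic elements with distinct indices to basic elements with distinct indices. So they act on expansions term by term.

By \eqref{fv} we have $\val_{V}(p\eta)\geqslant\val_{V}(\eta)+1$. Hence multiplication by $p$ raises $\alpha$ and $\varphi$ by at least $1$. This gives the first implication, and with theorem \ref{structure} the third one.

The second one holds because $V$ raises $\beta$ by at least $1$. Indeed, $\val_{V}(\eta)$ increases in the first two lines of proposition \ref{vaction}, while in the third line $I_{0}\neq\emptyset$ and $u(a/p)=u(a)+1$.
\end{proof}

\begin{lemm}\label{membership}
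Suppose that every element of $k$ is a $p$-th power. Then for every nonzero basic element $x$:
\begin{equation*}
x\in p^{\alpha(x)}W\Omega\text{,}\qquad x\in V^{\beta(x)}(W\Omega)\text{,}\qquad x\in\Fil^{\varphi(x)}\text{.}
\end{equation*}
\end{lemm}

\begin{proof}
Put $r\coloneqq\alpha(x)$. As $F$ is surjective on $W(k)$, we have $V^{r}(W(k))=p^{r}W(k)$ by \eqref{fv}. So $x=p^{r}e(\eta',a,I)$ for some $\eta'\in W(k)$, where $(a,I)$ is the index of $x$. This is the first claim. If $I_{0}\neq\emptyset$, then $e(\eta',a,I)\in V^{u(a)}(W\Omega)$ by \eqref{basic} and \eqref{projection}. The second claim follows, since $p^{r}V^{s}=V^{r+s}F^{r}$ for all $s\geqslant0$. The third one is in theorem \ref{structure}.
\end{proof}

\begin{prop}\label{four}
Let $k$ be any commutative ring of characteristic $p$. Let $x$ and $y$ be basic elements, and let $z$ be a term of $xy$. Then:
\begin{align*}
\alpha(z)&\geqslant\alpha(x)+\alpha(y)\text{,}&\varphi(z)&\geqslant\varphi(x)+\alpha(y)\text{,}\\
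\beta(z)&\geqslant\beta(x)+\beta(y)\text{,}&\varphi(z)&\geqslant\alpha(x)+\varphi(y)\text{.}
\end{align*}
\end{prop}

\begin{proof}
For $t\in k$, the $k$-algebra $k[S^{1/p^{\infty}}]/(S-t)$ is a free $k$-module on the monomials $S^{q}$ with $0\leqslant q<1$. The tensor product $K$ of all these algebras therefore contains $k$. It is generated as a ring by $p$-th powers, so all of its elements are $p$-th powers. After replacing $k$ with $K$, we can apply lemma \ref{membership} to $x$ and $y$.

The $\Fil^{m}$ are ideals, and \eqref{projection} and \eqref{fv} give for all $\omega,\omega'\in W\Omega$:
\begin{equation*}
V^{r}(\omega)V^{s}(\omega')=V^{r}\left(\omega V^{s}(F^{r}(\omega'))\right)=V^{r+s}\left(F^{s}(\omega)F^{r}(\omega')\right)\text{.}
\end{equation*}
So $xy$ belongs to each of the following four groups:
\begin{equation*}
p^{\alpha(x)+\alpha(y)}W\Omega\text{,}\qquad V^{\beta(x)+\beta(y)}(W\Omega)\text{,}\qquad p^{\alpha(y)}\Fil^{\varphi(x)}\text{,}\qquad p^{\alpha(x)}\Fil^{\varphi(y)}\text{.}
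\end{equation*}
Lemma \ref{terms} now gives the four inequalities.
\end{proof}

\section{Pseudovaluations}

Let $\varepsilon>0$ and $C\geqslant0$ be real numbers. For a nonzero basic element, put:
\begin{equation*}
\zeta_{C,\varepsilon}(e(\eta,a,I))\coloneqq\begin{cases}C\val_{V}(\eta)+\#I\,u(a)-\varepsilon\lvert a\rvert&\text{if }I_{0}=\emptyset\text{,}\\C\val_{V}(\eta)+(\#I+1)u(a)-\varepsilon\lvert a\rvert&\text{if }I_{0}\neq\emptyset\text{.}\end{cases}
\end{equation*}
For any $x\in W\Omega$, let $\zeta_{C,\varepsilon}(x)$ be the infimum of these values over the terms of $x$, so that $\zeta_{C,\varepsilon}(0)=+\infty$. The function of \cite{MB} is $\zeta_{\varepsilon}\coloneqq\zeta_{2n,\varepsilon}$.

When $n\geqslant1$, the product rule fails for $C<n+1$. To see this, we take the first counterexample of \cite[Section 3]{MB} in $n$ variables. Consider the basic elements:
\begin{equation*}
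x\coloneqq V\left([X_{1}\cdots X_{n}]^{p-1}\right)\text{,}\qquad y\coloneqq dV([X_{1}])\cdots dV([X_{n}])\text{.}
\end{equation*}
The standard relations $FdV=d$ and $F(d[r])=[r]^{p-1}d[r]$, with \eqref{projection} and \eqref{fv}, give $xy=VF(d[X_{1}]\cdots d[X_{n}])=p\,d[X_{1}]\cdots d[X_{n}]$. Therefore:
\begin{equation}\label{sharp}
\zeta_{C,\varepsilon}(xy)-\zeta_{C,\varepsilon}(x)-\zeta_{C,\varepsilon}(y)=C-1-n\text{.}
\end{equation}

We now show that there is no other obstruction. If $x$ is a nonzero basic element of degree $i$ and weight $a$, both lines of the definition read:
\begin{equation}\label{key}
\zeta_{C,\varepsilon}(x)=(C-i-1)\alpha(x)+\beta(x)+i\varphi(x)-\varepsilon\lvert a\rvert\text{.}
\end{equation}

\begin{prop}\label{product}
Suppose that $C\geqslant n+1$. If $x$ and $y$ are basic elements, then every term $z$ of $xy$ satisfies:
\begin{equation*}
\zeta_{C,\varepsilon}(z)\geqslant\zeta_{C,\varepsilon}(x)+\zeta_{C,\varepsilon}(y)\text{.}
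\end{equation*}
\end{prop}

\begin{proof}
Let $i,j$ be the degrees and $a,b$ the weights of $x,y$. Then $z$ has degree $i+j$, so $i+j\leqslant n$ and $C-i-j-1\geqslant0$. Its weight is $a+b$ by lemma \ref{weights}. By \eqref{key} and proposition \ref{four}:
\begin{align*}
\zeta_{C,\varepsilon}(z)&=(C-i-j-1)\alpha(z)+\beta(z)+i\varphi(z)+j\varphi(z)-\varepsilon\lvert a+b\rvert\\
&\geqslant(C-i-j-1)(\alpha(x)+\alpha(y))+\beta(x)+\beta(y)\\
&\qquad+i(\varphi(x)+\alpha(y))+j(\alpha(x)+\varphi(y))-\varepsilon\lvert a\rvert-\varepsilon\lvert b\rvert\\
&=\zeta_{C,\varepsilon}(x)+\zeta_{C,\varepsilon}(y)\text{.}\qedhere
\end{align*}
\end{proof}

The case analysis of \cite{MB} also yields a strict gain for some products. These gains are not needed for theorem \ref{main}, but they can be read off from the same computation. Say that a nonzero $e(\eta,a,I)$ has \textbf{type} $\mathrm{int}$ if $u(a)=0$. If $u(a)>0$, say that it has type $\mathrm{frp}$ when $I_{0}\neq\emptyset$, and type $\mathrm{d(frp)}$ when $I_{0}=\emptyset$.

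\begin{prop}\label{gains}
Let $x$ be a basic element of type $\mathrm{frp}$, let $y$ be a basic element of degree $j$, and let $z$ be a term of $xy$. Then $\zeta_{\varepsilon}(z)-\zeta_{\varepsilon}(x)-\zeta_{\varepsilon}(y)$ is at least:
\begin{equation*}
\begin{array}{|l|c|c|c|}
\hline&z\text{ of type }\mathrm{int}&z\text{ of type }\mathrm{frp}&z\text{ of type }\mathrm{d(frp)}\\
\hline y\text{ of type }\mathrm{int}&\text{does not occur}&j&1\\
\hline y\text{ of type }\mathrm{frp}&2&1&3\\
\hline y\text{ of type }\mathrm{d(frp)}&0&0&1\\
\hline
\end{array}
\end{equation*}
\end{prop}

\begin{proof}
Keep the notation of the previous proof, and put $\tau\coloneqq\alpha(z)-\alpha(x)-\alpha(y)$ and $w\coloneqq u(a+b)$. That proof bounds the difference from below by a sum of three nonnegative numbers:
\begin{equation*}
(2n-i-j-1)\tau+i(\tau+w-u(a))+j(\tau+w-u(b))\text{.}
\end{equation*}

If $y$ has type $\mathrm{int}$, then $u(b)=0$ and $w=u(a)\geqslant1$. So $z$ is not of type $\mathrm{int}$, and the third number is at least $j$.

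If $z$ has type $\mathrm{d(frp)}$, then $w\geqslant1$ and $i+j\geqslant1$, and the inequality for $\beta$ gives $\tau\geqslant u(a)\geqslant1$. Hence $\tau+w>\max\{u(a),w\}\geqslant u(b)$, and the last two numbers add up to at least $1$.

If $y$ has type $\mathrm{frp}$, then $i,j\leqslant n-1$, so the first number is at least $\tau$. The inequality for $\beta$ gives $\tau\geqslant u(a)+u(b)-w\geqslant1$ if $z$ has type $\mathrm{frp}$, and $\tau\geqslant u(a)+u(b)\geqslant2$ otherwise. Together these bounds fill the table.
\end{proof}

It remains to pass from basic elements to series in proposition \ref{product}.

\begin{thrm}\label{main}
Let $k$ be a commutative ring of characteristic $p$, let $n\in\mathbb{N}$ and let $\varepsilon>0$. Then $\zeta_{\varepsilon}$ is a pseudovaluation on $W\Omega_{k[\underline{X}]/k}$. More precisely, if $n\geqslant1$, then $\zeta_{C,\varepsilon}$ is a pseudovaluation if and only if $C\geqslant n+1$.
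\end{thrm}

\begin{proof}
If $n=0$, then $\zeta_{\varepsilon}$ vanishes on all nonzero elements, and the axioms are clear. Let $n\geqslant1$. As $2n\geqslant n+1$, and in view of \eqref{sharp}, we have to show that $\zeta\coloneqq\zeta_{C,\varepsilon}$ is a pseudovaluation when $C\geqslant n+1$.

We have $\zeta(0)=+\infty$, and $\zeta(1)=0$ because $1=e(1,0,\emptyset)$. For $\rho\in\mathbb{R}$, the set $G_{\rho}\coloneqq\{x\in W\Omega\mid\zeta(x)\geqslant\rho\}$ is defined by conditions $\eta_{a,I}\in V^{m(a,I)}(W(k))$, for suitable integers $m(a,I)$. Each map $x\mapsto\eta_{a,I}$ is additive, and it is continuous for the $V$-adic topology of $W(k)$ by theorem \ref{structure}. So $G_{\rho}$ is a closed subgroup of $W\Omega$. In particular $\zeta(-x)=\zeta(x)$ and $\zeta(x+y)\geqslant\min\{\zeta(x),\zeta(y)\}$.

For the product rule, we can assume that $x$ and $y$ are nonzero, so that $\rho\coloneqq\zeta(x)+\zeta(y)$ is a real number. By proposition \ref{product}, the product of a term of $x$ and a term of $y$ lies in $G_{\rho}$. Since $xy$ is a limit of finite sums of such products, it lies in $G_{\rho}$ too.
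\end{proof}

The same passage to the limit applies to the part of $xy$ of each type. It extends the bounds of proposition \ref{gains} to series whose terms all have a given type, which is the form in which they appear in \cite{MB}.

\end{document}
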